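# Three Extra Bits Make Threshold Quantizers Optimal for Channels with a Monotone Likelihood Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare sequential deterministic quantizers (SDQs), which only use thresholds, with arbitrary quantizers for a $q$-ary input discrete memoryless channel (DMC). We prove that if the channel has a monotone likelihood ratio, then the best SDQ with $8M$ levels retains at least as much mutual information as the best quantizer with $M$ levels. The factor $8$ does not depend on the alphabet sizes, the input distribution, or the noise level. The result holds for a class of cost functions that includes $\alpha$-mutual information for every $\alpha\in(0,\infty]$. Finding the best $M$-level quantizer is NP-hard for these channels, but dynamic programming therefore matches it in $O(qNM)$ time with three more output bits, where $N$ is the size of the output alphabet. With no extra levels, it retains at least $1/11$ of the optimal mutual information. We also show that $2M-1$ levels can be necessary, and that this number suffices when $M=2$. Finally, we apply the results to pulse-amplitude modulation and to continuous channels with log-concave noise.

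**Index Terms:** $\alpha$-mutual information, discrete memoryless channel, dynamic programming, monotone likelihood ratio, sequential deterministic quantizer.

## I. Introduction

Let a DMC have input $X\in\{x_1,\dots,x_q\}$ and output $Y\in\{y_1,\dots,y_N\}$, with $P_X$ and $P_Y$ positive. An $M$-level quantizer $Q$, with $M\ge2$, maps $Y$, possibly at random, to $Z\in\{1,\dots,M\}$. The usual design goal is to maximize the mutual information (MI) $I(X;Z)$. The quantizer is an SDQ if it is deterministic and each of its cells is a run of consecutive outputs.

The channel has a *monotone likelihood ratio* (MLR) if
$$
P_{Y|X}(y_j|x_i)\,P_{Y|X}(y_{j'}|x_{i'})\ \ge\ P_{Y|X}(y_{j'}|x_i)\,P_{Y|X}(y_j|x_{i'}),\qquad i<i',\ j<j'. \tag{1}
$$
This holds for pulse-amplitude modulation (PAM) over an additive white Gaussian noise (AWGN) channel. Receivers for such channels are built from thresholds, so one would like to know how much is lost by using only SDQs.

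For $q=2$ nothing is lost. Kurkoski and Yagi [2] proved that the best SDQ is then globally optimal, and found it by dynamic programming (DP); faster versions appear in [3], [4]. He, Cai, Song and Mei [1] extended the DP to all $q$ and showed that it takes $O(qNM)$ time under (1). They proved global optimality when the posterior distributions lie in order on a line. They also found channels satisfying (1) for which the best SDQ is not optimal, and asked for a more general sufficient condition.

For $q>2$, the other available results do not answer this question. Optimal quantization is APX-hard in general [5]. It is NP-hard already for the noiseless channel [6, Remark 3], which satisfies (1). The approximation algorithms in [7], [8] do not produce SDQs, and their ratios grow with $N$ or with $\min\{q,M\}$. The bounds in [6], [9] concern the worst channel rather than the optimum for a given channel. Optimality of a threshold is known for one-bit quantization of the Gaussian channel when the input is optimized as well [10]. Interval partitions for the noiseless channel are studied in [11]. To our knowledge, no comparison between the best SDQ and the best quantizer has been available for general MLR channels.

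In this paper, we show that (1) alone is a sufficient condition once the SDQ is allowed a constant factor more levels. We also show that some such factor is unavoidable.

### A. Contributions of This Paper

Write $I^*(M)$ for the largest MI attained by any $M$-level quantizer, and $I^{\rm seq}(K)$ for the largest MI attained by an SDQ with at most $K$ levels.

1. For every MLR channel, every input distribution and every $M$, we prove
$$
I^{\rm seq}(M)\ \le\ I^*(M)\ \le\ I^{\rm seq}(8M-2).
$$
For $M=2$ we prove $I^*(2)\le I^{\rm seq}(3)$. Both statements hold for a general class of costs that includes every $\alpha$-MI.
2. It follows that the DP of [1], run with three extra bits, matches the global optimum in $O(qNM)$ time. Run with $M$ levels, it is a constant-factor approximation algorithm for $I^*(M)$.
3. We show that an SDQ with $2M-2$ levels can lose arbitrarily many times more information than the best $M$-level quantizer. Thus the best possible factor lies between $2$ and $8$. We do not determine it.
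4. We extend the first result to real-valued inputs and outputs. This covers every input distribution over every additive channel with log-concave noise.

### B. Organization

Section II defines the cost functions and reduces the comparison to a covering problem. Section III develops two operations for this problem and settles the case $M=2$. Section IV proves the main theorem. Section V treats $\alpha$-MI and gives the lower bound. Section VI covers PAM and continuous channels, and Section VII concludes. Some proofs are deferred to the appendices.

### C. Notations

We write $[n]=\{1,\dots,n\}$ and $[l,r]=\{l,\dots,r\}$ for intervals of indices. The posterior given $y_j$ is $\delta_j=P_{X|Y}(\cdot|y_j)$, with entries $\delta_j(i)$. The standard inner product is $\langle\cdot,\cdot\rangle$, and logarithms are natural.

## II. Preliminaries

As in [1], the cost of a quantizer is
$$
C(Q)=\sum_z P_Z(z)\,\phi\big(P_{X|Z}(\cdot|z)\big),
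$$
where $\phi$ is concave on the probability simplex. Let $C^*(M)$ be the least cost of an $M$-level quantizer. Let $C^{\rm seq}(K)$ be the least cost of an SDQ with at most $K$ levels.

**Definition 1 (Budget type).** Let $\psi_1,\dots,\psi_q:\mathbb R\to[0,\infty]$ be convex and lower semicontinuous, with $\psi_i(t)\to\infty$ as $t\to+\infty$. The *mass* of $u\in\mathbb R^q$ is $m(u)=\sum_i\psi_i(u_i)$. A continuous function $\phi$ is of *budget type* if, for some such $\psi_1,\dots,\psi_q$,
$$
\phi(\delta)=-\max\{\langle\delta,u\rangle : m(u)\le1\} \tag{2}
$$
for every probability vector $\delta$ with positive entries.

For example, $\psi_i(t)=e^t$ makes $\phi$ the entropy, so that $C(Q)=H(X|Z)$.

Call $\delta_1,\dots,\delta_N$ an *ordered sequence* if these probability vectors have positive entries and $\delta_{j'}(i)/\delta_j(i)$ is nondecreasing in $i$ whenever $j<j'$. For a channel with positive transition probabilities, this is exactly (1). Reversing the order of both the inputs and the outputs preserves this property. We call this *symmetry* below.

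Fix an ordered sequence. An *action* is a vector $u$ of finite mass, and its *reward at $j$* is $\langle\delta_j,u\rangle$. An action $v$ *covers* $u$ on $J\subseteq[N]$ if its reward is at least that of $u$ at every $j\in J$. For a finite nonempty family $\mathcal A$ of actions and nonempty $J$, put
$$
\Gamma_J(\mathcal A)=\min\{m(v): v\text{ covers every }u\in\mathcal A\text{ on }J\}.
$$
Lemma 2 below shows that a covering action exists. The minimum is attained, because a bound on the mass bounds each $v_i$ from above, and a lower bound on one reward then bounds each $v_i$ from below.

For a single action, we abbreviate
$$
g_j(u)=\Gamma_{\{j\}}(u),\qquad \Gamma^-_j(u)=\Gamma_{[1,j]}(u),\qquad \Gamma^+_j(u)=\Gamma_{[j,N]}(u).
$$
Three immediate facts are used throughout:

- $\Gamma_J(u)\le m(u)$.
- $\Gamma_J$ can only increase when $J$ is enlarged.
- If $v$ covers $u$ on $J$, then $\Gamma_J(v)\ge\Gamma_J(u)$. In particular, $g_j(u)$ is a nondecreasing function of the reward of $u$ at $j$.

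**Lemma 1.** Let $\phi$ be of budget type. Suppose that for every ordered sequence and every family $\mathcal A$ of at most $M$ actions of mass at most $1$, the set $[N]$ can be partitioned into at most $K$ intervals $J$ with $\Gamma_J(\mathcal A)\le1$. Then $C^{\rm seq}(K)\le C^*(M)$ for every MLR channel.

*Proof:* See Appendix A. ∎

For the noiseless channel and the entropy cost, this covering problem is bin packing. Output $j$ is an item of size $\max_{u\in\mathcal A}e^{u_j}$, and the sizes sum to at most $M$. The next-fit rule [12] packs them into at most $2M-1$ intervals. In a noisy channel the outputs overlap, and a new argument is needed.

## III. Merging and Splitting Actions

### A. Two Basic Inequalities

The next lemma is the only place where the order of the sequence is used. It combines two classical ideas: summation by parts, as in the theory of MLR families [13], and the submodularity of a convex function of increments [14].

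**Lemma 2.** Fix $j\in[N]$ and actions $u,v$. There are actions $u\vee v$ and $u\wedge v$ with the following properties.

1. $m(u\vee v)+m(u\wedge v)\le m(u)+m(v)$.
2. $u\vee v$ covers both $u$ and $v$ on $[j,N]$.
3. The reward of $u\wedge v$ at $j$ is the smaller of the rewards of $u$ and $v$ at $j$. If it equals that of $u$, then $u\wedge v$ covers $u$ on $[1,j]$.

*Proof:* Define the tail sums $T_k(u)=\sum_{i\ge k}\delta_j(i)u_i$ for $k\in[q+1]$. They determine $u$. Let $u\vee v$ have tail sums $\max\{T_k(u),T_k(v)\}$, and let $u\wedge v$ have tail sums $\min\{T_k(u),T_k(v)\}$.

For all reals $a,c,s,t$, the number $\max\{a+s,c+t\}-\max\{a,c\}$ lies between $s$ and $t$. Hence $(u\vee v)_i$ lies between $u_i$ and $v_i$. Also $(u\vee v)_i+(u\wedge v)_i=u_i+v_i$. Convexity of $\psi_i$ gives part 1.

For any $j'$, put $\eta_i=\delta_{j'}(i)/\delta_j(i)$. Then
$$
\langle\delta_{j'},u\rangle=\eta_1T_1(u)+\sum_{k=2}^q(\eta_k-\eta_{k-1})\,T_k(u).
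$$
If $j'\ge j$, all coefficients are nonnegative, which gives part 2. If $j'\le j$, the coefficients with $k\ge2$ are nonpositive. Since $T_1$ is the reward at $j$, this gives part 3. ∎

**Lemma 3.** The following inequalities hold.

*(Merging.)* Let $j\in\{l,r\}$, and suppose that $u_1$ has the largest reward at $j$ among $u_1,\dots,u_p$. Then
$$
\Gamma_{[l,r]}(\{u_1,\dots,u_p\})\le\Gamma_{[l,r]}(u_1)+\sum_{z=2}^p\big(\Gamma_{[l,r]}(u_z)-g_j(u_z)\big). \tag{3}
$$

*(Splitting.)* For every action $u$ and every $j\in[N]$,
$$
\Gamma_j^-(u)+\Gamma_j^+(u)\le m(u)+g_j(u). \tag{4}
$$

*Proof:* For (3), assume $j=l$ by symmetry. Let $v_z$ attain $\Gamma_{[l,r]}(u_z)$. Put $s_1=v_1$ and $s_z=s_{z-1}\vee v_z$, using Lemma 2 at $l$. Then $s_z$ covers $u_1,\dots,u_z$ on $[l,r]$.

At $l$, both $s_{z-1}$ and $v_z$ have reward at least that of $u_z$. So does $s_{z-1}\wedge v_z$, whose mass is therefore at least $g_l(u_z)$. Hence $m(s_z)\le m(s_{z-1})+m(v_z)-g_l(u_z)$. Summing over $z$ gives (3).

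For (4), let $v$ attain $g_j(u)$ and apply Lemma 2 at $j$. Then $u\vee v$ covers $u$ on $[j,N]$, and $u\wedge v$ covers $u$ on $[1,j]$. Their masses sum to at most $m(u)+g_j(u)$. ∎

### B. Two-Level Quantizers

Call an interval *$b$-good* for $\mathcal A$ if it can be partitioned into at most two intervals $J$ with $\Gamma_J(\mathcal A)\le b$.

**Lemma 4.** Let $m(u),m(v)\le b$ and $j\in\{l,r\}$. If $m(v)+m(u)-g_j(u)\le b$, then $[l,r]$ is $b$-good for $\{u,v\}$.

*Proof:* Assume $j=l$ by symmetry. Let $t$ be the first index in $[l,r]$ at which $v$ has a larger reward than $u$. If there is none, $u$ covers both actions on $[l,r]$. Otherwise $u$ covers both on the possibly empty interval $[l,t-1]$. By (3) and (4),
$$
\Gamma_{[t,r]}(\{u,v\})\le m(v)+\Gamma^+_t(u)-g_t(u)\le m(v)+m(u)-\Gamma_t^-(u).
$$
Since $\Gamma^-_t(u)\ge g_l(u)$, this is at most $b$. ∎

**Theorem 1.** For every MLR channel and every cost of budget type, $C^{\rm seq}(3)\le C^*(2)$.

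*Proof:* We verify the hypothesis of Lemma 1 for two actions $u,v$ of mass at most $1$. If $\Gamma_{[1,N]}(\{u,v\})\le1$, one interval suffices. Otherwise let $r$ be the least index with $\Gamma_{[1,r]}(\{u,v\})>1$. Then $r\ge2$, and we take $[1,r-1]$ as the first interval.

Name the actions so that the reward of $v$ at $r$ is at least that of $u$. Let $u'$ attain $\Gamma_r^+(u)$ and let $v'$ attain $\Gamma_r^+(v)$. By (3) and (4),
$$
1<\Gamma^-_r(v)+\Gamma_r^-(u)-g_r(u)\le\big(1-m(v')+g_r(v')\big)+\big(1-m(u')\big).
$$
Thus $m(u')+m(v')-g_r(v')<1$. By Lemma 4, $[r,N]$ is $1$-good for $\{u',v'\}$, and hence for $\{u,v\}$. ∎

## IV. Comparing SDQs with Arbitrary Quantizers

**Theorem 2.** For every MLR channel, every cost of budget type and every $M$,
$$
C^{\rm seq}(8M-2)\le C^*(M).
$$

We build the intervals greedily and then bound the number of greedy steps.

### A. A Greedy Sweep

Fix an ordered sequence and a family $\mathcal A=\{u_1,\dots,u_M\}$ of actions of mass at most $1$, with repetitions allowed. There are only finitely many intervals $J$. We can therefore choose $b>1$ such that $\Gamma_J(\mathcal A)\le b$ implies $\Gamma_J(\mathcal A)\le1$ for all of them. This slack only serves to keep certain denominators positive.

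Algorithm 1 is used in the proof and never needs to be run.

> **Algorithm 1** Greedy sweep
>
>  1. Set $k\leftarrow0$, $j_0\leftarrow1$, and $u_z^0\leftarrow u_z$ for $z\in[M]$.
>  2. **while** $[j_k,N]$ is not $b$-good for $\{u_z^k\}_{z\in[M]}$ **do**
>     - Let $j_{k+1}$ be the least $r$ such that $[j_k,r]$ is not $b$-good for $\{u_z^k\}_{z\in[M]}$.
>     - For each $z$, let $u_z^{k+1}$ be an action attaining $\Gamma^+_{j_{k+1}}(u_z^k)$.
>     - Set $k\leftarrow k+1$.
>  3. Set $n\leftarrow k$ and **return** $[j_0,j_1-1],\dots,[j_{n-1},j_n-1],[j_n,N]$.

Masses never increase during the sweep, so a single index is always $b$-good. Hence $j_{k+1}>j_k$ and the sweep terminates.

Each $u_z^k$ covers $u_z$ on $[j_k,N]$, so every returned interval is $b$-good for $\mathcal A$. We obtain at most $2(n+1)$ intervals $J$ with $\Gamma_J(\mathcal A)\le1$. By Lemma 1, it remains to prove $n\le4M-2$.

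Put $f_z(0)=b-g_1(u_z)$ and, for $k\in[n]$,
$$
f_z(k)=b-g_{j_k}(u_z^{k-1}).
$$
For $0\le k\le n$ and $k\in[n]$, respectively, put
$$
L_z(k)=b-m(u_z^k),\qquad H_z(k)=f_z(k)-L_z(k),
$$
$$
\beta_z(k)=H_z(k-1)-H_z(k),\qquad \gamma_z(k)=L_z(k)-L_z(k-1).
$$
Informally, $f_z$ measures how poorly action $z$ serves the current output. It is the sum of the unused budget $L_z$ and the mass $H_z$ reserved for later outputs. From the definitions,
$$
f_z(k)-f_z(k-1)=\gamma_z(k)-\beta_z(k),\qquad g_{j_k}(u_z^k)\ge b-f_z(k). \tag{5}
$$

**Lemma 5.** We have $L_z(k)>0$ and $H_z(k),\beta_z(k),\gamma_z(k)\ge0$. Moreover, for $k\in[n]$ and $j\in[j_{k-1},j_k]$,
$$
\Gamma_{[j_{k-1},j_k]}(u_z^{k-1})\ \le\ b-f_z(k-1)+\beta_z(k)\ =\ b-f_z(k)+\gamma_z(k), \tag{6}
$$
$$
g_j(u_z^{k-1})\ \ge\ b-f_z(k)-\beta_z(k)\ =\ b-f_z(k-1)-\gamma_z(k). \tag{7}
$$

*Proof:* Masses are at most $1$ and do not increase, so $L_z>0$ and $\gamma_z\ge0$. By (5), $m(u_z^k)\ge b-f_z(k)$, so $H_z\ge0$. The equalities in (6) and (7) also follow from (5).

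Write $u=u_z^{k-1}$, $l=j_{k-1}$ and $r=j_k$. Applying (4) at $r$ gives
$$
\Gamma_{[l,r]}(u)\le m(u)+g_r(u)-m(u_z^k)=b-f_z(k)+\gamma_z(k),
$$
which is (6). Since $\Gamma_{[l,r]}(u)\ge g_l(u)\ge b-f_z(k-1)$, it follows that $\beta_z(k)\ge0$.

Applying (4) at $j$ gives
$$
g_j(u)\ge\Gamma_j^-(u)+\Gamma_j^+(u)-m(u)\ge g_l(u)+m(u_z^k)-m(u)\ge b-f_z(k-1)-\gamma_z(k),
$$
which is (7). ∎

Let $\mathcal R_k$ be the set of $z$ for which $u_z^{k-1}$ has the largest reward among $u_1^{k-1},\dots,u_M^{k-1}$ at some $j\in[j_{k-1},j_k]$. At such a $j$, we have $g_j(u_{z'}^{k-1})\le g_j(u_z^{k-1})$ for every $z'$. So (6) and (7) give, for $z\in\mathcal R_k$ and all $z'$,
$$
f_{z'}(k)+\beta_{z'}(k)\ge f_z(k-1)-\beta_z(k),\qquad f_{z'}(k-1)+\gamma_{z'}(k)\ge f_z(k)-\gamma_z(k). \tag{8}
$$

Choose $t_z\in[0,n]$ minimizing $f_z$, and put $\rho_z=f_z(t_z)>0$. Telescoping gives
$$
\sum_{k>t_z}\beta_z(k)+\sum_{k\le t_z}\gamma_z(k)\le H_z(t_z)+L_z(t_z)=\rho_z. \tag{9}
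$$
Divide $\mathcal R_k$ into $\mathcal B_k=\{z\in\mathcal R_k:t_z<k\}$ and $\mathcal B'_k=\{z\in\mathcal R_k:t_z\ge k\}$. Define
$$
\theta_k=\frac{\sum_{z\in\mathcal B_k}\beta_z(k)}{\min_{z\in\mathcal B_k}f_z(k-1)},\qquad
\theta'_k=\frac{\sum_{z\in\mathcal B'_k}\gamma_z(k)}{\min_{z\in\mathcal B'_k}f_z(k)}, \tag{10}
$$
where a ratio is $0$ if its set is empty.

**Lemma 6.** $\theta_k+\theta'_k>1$ for every $k\in[n]$.

*Proof:* Suppose that $\theta_k+\theta'_k\le1$. Write $l=j_{k-1}$ and $r=j_k$. Denote the two fractions in (10) by $\beta/F$ and $\gamma/F'$.

If $\mathcal B_k$ is nonempty, let $u$ attain $\Gamma_{[l,r]}(\{u_z^{k-1}:z\in\mathcal B_k\})$. By (3) at $l$, together with (5) and (6),
$$
m(u)\le b-F+\beta\le b,\qquad g_l(u)\ge b-F.
$$
If $\mathcal B'_k$ is nonempty, define $v$ in the same way from $\mathcal B'_k$. By (3) at $r$ and (6),
$$
m(v)\le b-F'+\gamma\le b,\qquad g_r(v)\ge b-F'.
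$$
If one set is empty, the remaining action covers every $u_z^{k-1}$ on $[l,r]$, so $[l,r]$ is $b$-good.

Otherwise $\beta+\gamma\le\max\{F,F'\}$. If $F\le F'$, then
$$
m(v)+m(u)-g_l(u)\le b-F'+\gamma+\beta\le b.
$$
If $F>F'$, then likewise $m(u)+m(v)-g_r(v)\le b$. In both cases, Lemma 4 shows that $[l,r]$ is $b$-good for $\{u,v\}$, and hence for $\{u_z^{k-1}\}_{z\in[M]}$. This contradicts the choice of $j_k$. ∎

### B. Bounding the Number of Steps

The budget (9) is measured relative to $\rho_z$, whereas the denominators in (10) can be far smaller. The next lemma controls this mismatch. The idea is that whenever a poor action is the best one available, (8) forces all the better actions to become about as poor. This merges scales, and there are only $M$ scales to merge.

**Lemma 7.** For $z\in[M]$, let $t_z\in[0,n]$. Let numbers $f_z(k)$ for $k\ge t_z$ and $\beta_z(k)\ge0$ for $k>t_z$, and sets $\mathcal B_k\subseteq\{z:t_z<k\}$, satisfy:

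1. $f_z(k)\ge\rho_z:=f_z(t_z)>0$ for $k\ge t_z$;
2. $f_z(k)\ge f_z(k-1)-\beta_z(k)$ for $k>t_z$;
3. $f_{z'}(k)+\beta_{z'}(k)\ge f_z(k-1)-\beta_z(k)$ whenever $z\in\mathcal B_k$ and $t_{z'}<k$.

Then, with $\theta_k$ as in (10),
$$
\sum_{k=1}^n\min\{1,\theta_k\}\le M-1+2\sum_{z=1}^M\sum_{k>t_z}\frac{\beta_z(k)}{\rho_z}.
$$

*Proof:* See Appendix B. ∎

*Proof of Theorem 2:* The hypotheses of Lemma 7 hold by (5), Lemma 5 and the first inequality in (8). They also hold when the index $k$ is run backwards, with $\gamma_z$ and $\mathcal B'_k$ in place of $\beta_z$ and $\mathcal B_k$. This uses the second inequality in (8), and bounds $\sum_k\min\{1,\theta'_k\}$.

By Lemma 6, $\min\{1,\theta_k\}+\min\{1,\theta'_k\}\ge1$ for each $k$. Adding the two bounds and using (9), we get
$$
n\le2(M-1)+2\sum_{z=1}^M\frac1{\rho_z}\Big(\sum_{k>t_z}\beta_z(k)+\sum_{k\le t_z}\gamma_z(k)\Big)\le4M-2.
$$
The number of intervals is at most $2(n+1)\le8M-2$, and Lemma 1 completes the proof. ∎

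### C. Remarks

**Remark 1.** For an ordered sequence, the proof gives more than a comparison of averages. The actions assigned to the intervals earn at least as much as the best of the original $M$ actions at every single output.

**Remark 2.** Theorem 2 does not extend to all concave $\phi$. Let $\phi(\delta)=\min\{\sum_{i\text{ odd}}\delta(i),\sum_{i\text{ even}}\delta(i)\}$, and take the noiseless channel. Reporting the parity of the index has zero cost with two levels, whereas an SDQ needs $q$ levels to reach zero cost.

## V. $\alpha$-Mutual Information-Maximizing Quantizer

### A. Performance of Dynamic Programming

Let $I_\alpha$ denote the $\alpha$-MI [15], so that $I_1=I$. Define $I^*_\alpha$ and $I_\alpha^{\rm seq}$ as in Section I-A. By [1, Section V], $I_\alpha(X;Z)$ is a decreasing function of $C(Q)$ when $\phi$ is the function $\phi_\alpha$ below. Here $p_i=P_X(x_i)$, $\alpha'=\alpha/(\alpha-1)$ and $t_+=\max\{t,0\}$.

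| $\alpha$ | $\phi_\alpha(\delta)$ | $\psi_i(t)$ |
|---|---|---|
| $0<\alpha<1$ | $\big(\sum_ip_i^{1-\alpha}\delta(i)^\alpha\big)^{1/\alpha}$ | $p_i(-t)^{\alpha'}$ if $t<0$, and $\infty$ otherwise |
| $\alpha=1$ | $-\sum_i\delta(i)\log\delta(i)$ | $e^t$ |
| $1<\alpha<\infty$ | $-\big(\sum_ip_i^{1-\alpha}\delta(i)^\alpha\big)^{1/\alpha}$ | $p_i\,t_+^{\alpha'}$ |
| $\alpha=\infty$ | $-\max_i\delta(i)/p_i$ | $p_i\,t_+$ |

Each row satisfies (2). For the first row this is the reverse Hölder inequality, for the second it is Gibbs' inequality, and for the last two it is Hölder's inequality, each with its case of equality. So every $\phi_\alpha$ is of budget type.

We use two results from [1]. Let $w(l,r)$ be the contribution of the cell $\{y_l,\dots,y_r\}$ to the cost. Under (1), and for every $\phi_\alpha$, the quadrangle inequality
$$
w(i,k)+w(j,l)\le w(i,l)+w(j,k),\qquad i<j\le k<l, \tag{11}
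$$
holds [1, Theorem 4]. Given (11), an optimal $K$-level SDQ can be found in $O(qNK)$ time [1, Section IV].

**Theorem 3.** For every MLR channel and every $M\ge2$, the following hold.

1. For every $\alpha\in(0,\infty]$, we have $I^*_\alpha(M)\le I_\alpha^{\rm seq}(8M-2)$ and $I^*_\alpha(2)\le I^{\rm seq}_\alpha(3)$. SDQs attaining the right-hand sides can be found in $O(qNM)$ time.
2. $I^{\rm seq}(M)\ge\frac{M-1}{8M-3}\,I^*(M)$ and $I^{\rm seq}(2)\ge\frac12I^*(2)$. In particular, $I^{\rm seq}(M)\ge I^*(M)/11$.

*Proof:* Part 1 follows from Theorems 1 and 2 and the quoted running time.

For part 2, view the MI of an SDQ as a function of its set of thresholds. It vanishes on the empty set. Adding a threshold after $y_t$ inside a cell $[l,r]$ gains $w(l,r)-w(l,t)-w(t+1,r)$. By (11), this gain does not increase when the cell shrinks from either side. The function is therefore submodular.

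It follows that among any $s$ thresholds there is one whose removal loses at most a fraction $1/s$ of the MI. Start from an optimal SDQ with at most $8M-3$ thresholds, and remove thresholds in this way until at most $M-1$ remain. At least a fraction $(M-1)/(8M-3)$ of the MI survives. For $M=2$, start from two thresholds instead. Finally, $(M-1)/(8M-3)\ge2/21>1/11$ for $M\ge3$. ∎

### B. A Lower Bound on the Number of Levels

**Theorem 4.** For every $M\ge2$ and every $A>0$, there are an MLR channel and an input distribution with
$$
I(X;Y)-I^{\rm seq}(2M-2)\ >\ A\,\big(I(X;Y)-I^*(M)\big)\ >\ 0.
$$

*Proof:* Take the noiseless channel with $q=N=2M-1$. Give each of the $M$ odd-indexed inputs probability $\varepsilon$. Give each of the $M-1$ even-indexed inputs probability $\eta=(1-M\varepsilon)/(M-1)$. The information lost by a quantizer is $H(X|Z)$, and it is positive whenever there are fewer than $q$ levels.

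Placing each even-indexed symbol in its own cell, and all odd-indexed symbols in one further cell, uses $M$ levels and loses $M\varepsilon\log M$. An SDQ with at most $2M-2$ levels puts two adjacent symbols in one cell. The odd-indexed one contributes at least $\varepsilon\log(\eta/\varepsilon)$ to $H(X|Z)$. The ratio of the two losses tends to infinity as $\varepsilon\to0$. ∎

In particular, the three levels in Theorem 1 cannot be reduced to two.

## VI. Quantization of PAM and Continuous Channels

The DMC obtained from PAM over an AWGN channel satisfies (1) for every constellation, noise variance and grid of candidate thresholds [1, Lemma 5]. Theorem 3 thus applies to it without further conditions.

The obstruction in Theorem 4 also occurs here. With candidate thresholds midway between the constellation points, the DMC tends to the noiseless channel as the noise vanishes. By continuity, the same strict inequalities hold at high signal-to-noise ratio.

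Because the factor $8$ is independent of $q$ and $N$, discreteness is not needed at all.

**Theorem 5.** Let $X$ and $Y$ be real random variables. Suppose that, given $X=x$, the variable $Y$ has density $p(y|x)$ with respect to a fixed $\sigma$-finite measure, and that
$$
p(y|x)\,p(y'|x')\ge p(y'|x)\,p(y|x'),\qquad x<x',\ y<y'.
$$
Then the supremum of $I(X;Z)$ over quantizers whose cells are at most $8M-2$ intervals is at least its supremum over all measurable $M$-level quantizers.

*Proof:* See Appendix C. ∎

The hypothesis holds for $Y=X+W$, with any distribution of $X$, whenever the independent noise $W$ has a log-concave density. It also holds for one-parameter exponential families, such as the Poisson channel [16]. Since the comparison is valid for each input distribution, it also holds for the capacities of the quantized channels under any input constraint.

## VII. Conclusion

For every channel with a monotone likelihood ratio, thresholds with three extra bits do at least as well as any quantizer. The DP of [1] therefore carries a guarantee against the global optimum for all input alphabets and all $\alpha$-MI criteria. In the worst case $2M-1$ levels are necessary. We know of no MLR channel that needs more, and we have shown that $2M-1$ levels suffice when $M=2$. Whether one extra bit always suffices remains open.

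## Appendix A: Proof of Lemma 1

Suppose first that all posteriors are positive, so that they form an ordered sequence. Let $Q$ be an $M$-level quantizer. For each level $z$ of positive probability, let $u_z$ attain the maximum in (2) for $P_{X|Z}(\cdot|z)$. Then
$$
C(Q)=-\sum_{j,z}P_Y(y_j)P_{Z|Y}(z|y_j)\langle\delta_j,u_z\rangle\ \ge\ -\sum_jP_Y(y_j)\max_z\langle\delta_j,u_z\rangle .
$$
By hypothesis, there are at most $K$ intervals $J$ partitioning $[N]$, and actions $v_J$ of mass at most $1$ that cover all the $u_z$ on $J$. By (2), the SDQ with these cells has cost at most
$$
-\sum_J\sum_{j\in J}P_Y(y_j)\langle\delta_j,v_J\rangle\ \le\ C(Q).
$$

For a general MLR channel, let $D_\varepsilon$ be the $q\times q$ stochastic matrix whose $i$-th row is proportional to $(\varepsilon^{(i-k)^2})_{k\in[q]}$, where $0<\varepsilon<1$. Its entries are positive, its $2\times2$ minors are nonnegative, and it tends to the identity as $\varepsilon\to0$.

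By (1), the matrix with rows $\delta_j$ also has nonnegative $2\times2$ minors. By the Cauchy–Binet formula, the vectors $\delta_jD_\varepsilon$ form an ordered sequence.

Keep $P_Y$, $\phi$ and $Q$ fixed, and apply the first part to these posteriors. There are finitely many SDQs, so one of them has cost at most that of $Q$ along a sequence $\varepsilon\to0$. Since $\phi$ is continuous, the inequality persists in the limit. ∎

## Appendix B: Proof of Lemma 7

For $\tau>0$, let $\Pi(\tau)$ be the planar rectangle $\{(s,s'):0\le s\le\tau,\ 0\le s'\le1/\tau\}$. It has unit area, and
$$
\operatorname{area}\big(\Pi(\tau')\setminus\Pi(\tau)\big)=1-\tau'/\tau,\qquad \tau'\le\tau. \tag{12}
$$

We process the times $k=0,\dots,n$ in order. Index $z$ becomes *active* at the end of time $t_z$, when it receives the label $\tau_z=\rho_z$. At the end of each time $k$, the labels will satisfy
$$
\rho_z\le\tau_z\le f_z(k). \tag{13}
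$$
Let $S$ be the union of the rectangles $\Pi(\tau_z)$ over all active $z$. Each activation increases its area by at most $1$. The area starts at $0$ and ends at a value of at least $1$.

At each time $k\ge1$, before any new activation, we update the labels of the active indices. Let $\Delta_k$ be the resulting decrease in the area of $S$, which may be negative. By the previous paragraph,
$$
\sum_{k=1}^n\Delta_k\le M-1 .
$$
Write $\beta_z=\beta_z(k)$ and $e_k=\sum_{z:\,t_z<k}\beta_z/\rho_z$. It suffices to find an update that preserves (13) and satisfies
$$
\min\{1,\theta_k\}\le\Delta_k+2e_k. \tag{14}
$$

*Case 1: $\mathcal B_k$ is empty.* Set $\tau'_z=\min\{\tau_z,f_z(k)\}$. This preserves (13), and $\tau'_z\ge\tau_z-\beta_z$ by hypothesis 2. By (12), the area grows by at most $e_k$. Since $\theta_k=0$, (14) holds.

*Case 2: $\mathcal B_k$ is nonempty.* Let $\mu$ be the smallest active label. Let $z^*$ have the largest label in $\mathcal B_k$, and call this label $\tau^*$. Put
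$$
\lambda=\max\{\mu,\tau^*-\beta_{z^*}\},\qquad \xi_z=\max\{\tau_z,\lambda\},\qquad \tau'_z=\min\{\xi_z,f_z(k)\}.
$$
Then $\mu\le\lambda\le\tau^*$, and the new labels $\tau'_z$ satisfy (13).

We claim that
$$
\xi_z-\beta_z\le\tau'_z\le\xi_z. \tag{15}
$$
If $\xi_z=\tau_z$, this follows from hypothesis 2 and (13). Otherwise $\lambda>\tau_z\ge\mu$, so $\xi_z=\lambda=\tau^*-\beta_{z^*}$. Hypothesis 3 then gives
$$
f_z(k)+\beta_z\ge f_{z^*}(k-1)-\beta_{z^*}\ge\xi_z,
$$
which proves (15).

Let $S$ denote the union before the update, and define
$$
P=\Pi(\mu)\setminus\Pi(\tau^*),\qquad E=\big(\Pi(\lambda)\cup\Pi(\tau'_{z^*})\big)\setminus\Pi(\tau^*).
$$
Then $P\subseteq S$, and $P$ has area $1-\mu/\tau^*$. Moreover,
$$
\Pi(\tau'_{z^*})\cup\bigcup_z\Pi(\xi_z)\ \subseteq\ (S\setminus P)\cup E. \tag{16}
$$
To see this, take a point of the left-hand side.

- If it lies in $\Pi(\tau^*)$, it lies in $S\setminus P$.
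- If it lies outside $\Pi(\tau^*)$ but in $\Pi(\lambda)\cup\Pi(\tau'_{z^*})$, it lies in $E$.
- Otherwise it lies in some $\Pi(\tau_z)$ with $\tau_z\ge\lambda$, but not in $\Pi(\lambda)$. It then belongs to $S$, and its first coordinate exceeds $\lambda\ge\mu$. So it is not in $P$.

Let $\lambda_1\le\lambda_2$ be the numbers $\lambda$ and $\tau'_{z^*}$ in increasing order. Both lie between $\tau^*-\beta_{z^*}$ and $\tau^*$, and $\lambda_2\ge\rho_{z^*}$. By (12),
$$
\operatorname{area}(E)\le\frac{\tau^*-\lambda_2}{\tau^*}+\frac{\lambda_2-\lambda_1}{\lambda_2}\le\frac{\tau^*-\lambda_1}{\lambda_2}\le\frac{\beta_{z^*}}{\rho_{z^*}}.
$$
For $z\ne z^*$, (12) and (15) show that $\Pi(\tau'_z)\setminus\Pi(\xi_z)$ has area at most $\beta_z/\xi_z\le\beta_z/\rho_z$. Together with (16), these bounds give
$$
\Delta_k\ge1-\mu/\tau^*-e_k. \tag{17}
$$

Finally, (13) implies $\theta_k\le\sum_{z\in\mathcal B_k}\beta_z/\mu$, and $\rho_z\le\tau^*$ for all $z\in\mathcal B_k$. The minimum of two numbers is at most any convex combination of them, so
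$$
\min\{1,\theta_k\}\le\Big(1-\frac\mu{\tau^*}\Big)+\frac\mu{\tau^*}\,\theta_k\le1-\frac\mu{\tau^*}+e_k.
$$
Combining this with (17) proves (14). ∎

## Appendix C: Proof of Theorem 5

Fix a measurable $M$-level quantizer $Q$ and $\varepsilon>0$. We may take $Q$ deterministic, since $I(X;Z)$ is convex in the quantizer.

Mutual information is the supremum of its values over finite partitions drawn from a generating field [17]. Hence there is a quantization $\hat X$ of $X$ into finitely many intervals with $I(\hat X;Q(Y))\ge I(X;Q(Y))-\varepsilon$.

Borel sets can be approximated in probability by finite unions of intervals, and MI is continuous on finite alphabets. So there are a quantization $\hat Y$ of $Y$ into finitely many intervals and an $M$-level function $\hat Q$ of $\hat Y$ with
$$
I(\hat X;\hat Q(\hat Y))\ge I(X;Q(Y))-2\varepsilon.
$$

Absorb cells of probability zero into neighbouring cells. Integrating the assumed inequality over two ordered input cells and two ordered output cells shows that the DMC from $\hat X$ to $\hat Y$ satisfies (1).

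By Theorem 3, some SDQ of $\hat Y$ with at most $8M-2$ levels has an output $Z$ with $I(\hat X;Z)\ge I(X;Q(Y))-2\varepsilon$. The cells of $Z$ are intervals of $Y$, and $I(X;Z)\ge I(\hat X;Z)$. Letting $\varepsilon\to0$ completes the proof. ∎
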